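\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Sn}{\mathcal S_n}\newcommand{\An}{\mathcal A_n}
\newcommand{\HH}{\mathcal H}

\makeatletter
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\quad}
\renewcommand{\section}{\@startsection{section}{1}{0mm}{-\baselineskip}
  {0.5\baselineskip}{\normalfont\normalsize\centering\bfseries}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}
  {\baselineskip}{-0.5em}{\normalfont\normalsize\bfseries}}
\makeatother

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newenvironment{rk}{\begin{quote}\footnotesize{\bfseries Remark} --}{\end{quote}}

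\title{A closed formula for some moduli spaces of covers\\
  {\small\bfseries and for regular $\Sn$ and $\An$-extensions of $\QQ(T)$
  with totally real fibers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\footnotesize{\bfseries Summary. ---} Hallouin and Riboulet-Deyris proved that a
certain family of $\Sn$-covers with four branch points has a rational Hurwitz
curve and contains covers over $\QQ$ with totally real fibers. We give a short
proof by solving a polynomial Pell equation. It yields all the covers of the
family, in all degrees, by one formula.
\end{quote}

\section*{Introduction}

Let $n\ge 6$ be even. This note concerns the degree $n$ covers of the projective
line with four branch points and branch cycles of type
$$
\mathbf C=\left((n-2),\,3,\,2^{\frac{n-2}{2}},\,2^{\frac n2}\right).
$$
Confirming predictions of Malle, Hallouin and Riboulet-Deyris~\cite{HR} showed
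that their Hurwitz curve is rational over $\QQ$, and that an interval of its
rational points gives covers with totally real fibers. They deduced regular $\Sn$
and $\An$-extensions of $\QQ(T)$ with such fibers. D\`ebes and Fried~\cite{DF} had
earlier found four-point $\Sn$-extensions of this kind in a few small degrees.
If the ramification is not prescribed, totally real $\An$-extensions also come
from Mestre's construction~\cite{Me}.

The proof in~\cite{HR} is the only one we know of. It lists the Nielsen class,
computes the braid action on the list, and applies a criterion for descent to
$\RR$ followed by a continuity argument. Equations are then found by formal
deformation on a computer, one degree at a time, up to $n=20$.

All of these steps can be replaced by a formula. Write $n=2r+2$, let $t$ be a
parameter, and put
\begin{equation}\label{d}
d=\frac{4r(t+r)+1}{4r(t+r)(t^2-1)},\qquad y^2=X^2-d,\qquad Q=(tX-1)^2-y^2 .
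\end{equation}
Define polynomials $P,R$ in $X$, and a rational function $f_t$, by
\begin{equation}\label{ft}
P+yR=(X+y)^r\,(tX-1+y),\qquad f_t=\frac{P^2}{d^{\,r}Q}.
\end{equation}
We show that, up to homographies, the covers of type $\mathbf C$ are exactly the
$f_t$, with finitely many $t$ omitted. The two involutions in $\mathbf C$ force the
shape~(\ref{ft}). The $3$-cycle forces a quadratic polynomial to have a double
root, and this condition is \emph{linear} in $d$. For $t>1$, the function $f_t$ is
the square of a cosine on a real segment, so its real fibers come from the
intermediate value theorem.

The tools are classical. Taking the logarithmic derivative of $(P+yR)/(P-yR)$ goes
back to Abel~\cite{Ab}. Products like~(\ref{ft}), and their oscillation on a
segment, are those of the Bernstein--Szeg\H o polynomials~\cite[\S2.6]{Sz} and of
the Chebyshev--Markov rational functions (see~\cite{BEZ}). The closest use for
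covers that we know of is by Vidunas~\cite[\S6]{V1}, \cite[\S4]{V2}, who obtains
pull-backs of dihedral hypergeometric equations by expanding such products.
Zapponi~\cite{Za} treats the Pell equation with constant right-hand side in terms
of covers, and a Chebyshev polynomial already occurs in~\cite{HR} as part of a
degenerate cover. For other Hurwitz curves with equations uniform in the degree,
see Roberts~\cite{Ro}, who builds on work of Couveignes. Our contribution is the
observation that these tools solve Malle's family completely.

The first section states the theorem. The second classifies the covers and
describes the Hurwitz curve. The third treats real fibers and Galois groups. The
last two give explicit equations and compare them with those of~\cite{HR}.

\section{Framework and statement}

Throughout, $n=2r+2$ with $r\ge2$. A \emph{cover of type $\mathbf C$} is a connected
degree $n$ cover of $\PP^1_\CC$ with four ordered branch points $z_1,z_2,z_3,z_4$,
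above which the ramification indices are respectively
$$
(n-2,1,1),\qquad(3,1^{n-3}),\qquad(2^{r},1,1),\qquad(2^{r+1}).
$$
It has genus zero by the Riemann--Hurwitz formula. We call it \emph{normalized} if
$(z_1,z_3,z_4)=(\infty,1,0)$; a unique homography of the base achieves this. A
fiber is \emph{totally real} if it consists of $n$ real points.

\begin{lem}\label{monodromy}
Every cover of type $\mathbf C$ has monodromy group $\Sn$.
\end{lem}

\begin{proof}
The group is transitive and contains an $(n-2)$-cycle $\sigma$ and a $3$-cycle.
Suppose it has a nontrivial system of blocks. The block of a fixed point of
$\sigma$ is $\sigma$-stable and too small to contain the support of $\sigma$, so
the blocks are pairs. But a permutation preserving a partition into pairs either
moves at least four points or has order at most two, so it is not a $3$-cycle.
The group is therefore primitive. By Jordan's theorem, a primitive group
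containing a $3$-cycle contains $\An$. Finally, $\sigma$ is odd.
\end{proof}

Fix distinct $z_1,z_2,z_3\in\PP^1(\QQ)$. The \emph{Hurwitz curve} $\HH$ is the
moduli space of the covers of type $\mathbf C$ with these first three branch
points, and $\varphi:\HH\to\PP^1$ is the map given by $z_4$. We use only its
defining properties \cite{FV,RW}: it is a smooth curve over $\QQ$, possibly
disconnected; its complex points are the isomorphism classes of these covers; and
an algebraic family of such covers over a $\QQ$-variety $U$ induces a
$\QQ$-morphism $U\to\HH$.

The following theorem gathers the main results of~\cite{HR} (Facts 2.2, 2.5, 3.2,
3.3, Table~2 and Propositions 3.4, 3.5 of the arXiv version) and makes them
explicit for every $n$.

\begin{theo}\label{main}
Let $n=2r+2\ge 6$.
\begin{enumerate}
\item The curve $\HH$ is $\QQ$-isomorphic to a dense open subset $U$ of
  $\PP^1_\QQ$. In particular it is geometrically irreducible, of genus zero. The
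  normalized cover attached to $t\in U$ is $f_t$.
\item The map $\varphi$ has degree $3r=3(\frac n2-1)$, and its ramification is
  given by Table~\ref{tab}.
\item Every real $t>1$ lies in $U$, and all the fibers of $f_t$ above $]0,1[$ are
  then totally real.
\item For rational $t>1$, the splitting field $E$ of $P^2-T\,d^{\,r}Q$ over
  $\QQ(T)$ is a regular $\Sn$-extension with four branch points. It is also a
  regular $\An$-extension of a rational field $\QQ(S)$. Both extensions have an
  interval of totally real fibers, and they specialize to totally real number
  fields of degree $n$ with groups $\Sn$ and $\An$.
\end{enumerate}
\end{theo}

\section{Algebraic study of the Hurwitz curve}

\subsection{A Pell equation. \normalfont ---}

Let $f$ be a normalized cover of type $\mathbf C$. Choose a coordinate $X$ on the
source in which the point of index $n-2$ is $\infty$ and the two unramified points
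above $1$ are opposite. This determines $X$ up to scaling. The two points are the
roots of $D=X^2-d$ for some $d\neq0$; we do not yet assume~(\ref{d}). The
ramification above $\infty$, $0$ and $1$ gives
$$
f=\frac{P^2}{Q_0},\qquad f-1=\frac{DR^2}{Q_0},\qquad\text{hence}\qquad
P^2-DR^2=Q_0,
$$
where $\deg P=r+1$ and $Q_0$ is a quadratic polynomial with distinct roots.

Adjoin $y$ with $y^2=D$, and denote the conjugation $y\mapsto-y$ by a bar.

\begin{lem}\label{pell}
For a unique choice of sign and of constants $\kappa\neq0$, $t$ and $b$,
$$
P\pm yR=\kappa\,(X+y)^r(tX-b+y).
$$
Moreover $t\ne\pm1$.
\end{lem}

\begin{proof}
Put $w=X+y$. Then $\bar w=d/w$, so $\CC[X,y]=\CC[w,w^{-1}]$. Call \emph{width} of a
Laurent polynomial the difference between its highest and lowest exponents. Width
is additive in products and invariant under conjugation, and $Q_0$ has width $4$.
Since $F=P+yR$ satisfies $F\bar F=Q_0$, it has width $2$:
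$$
F=w^j(\alpha_+w+\alpha_0+\alpha_-\bar w)
 =w^j\bigl((\alpha_++\alpha_-)X+\alpha_0+(\alpha_+-\alpha_-)y\bigr),
\qquad \alpha_+\alpha_-\neq0 .
$$
Changing the sign of $R$ changes $j$ into $-j$, so we may assume $j\ge0$. The highest
exponent in $F+\bar F=2P$ is $r+1$, so $j=r$. If $\alpha_+=\alpha_-$, then $Q_0$
would be a square. We can therefore take $\kappa=\alpha_+-\alpha_-$, and
$t\neq\pm1$ because $\alpha_+\alpha_-\neq0$. Uniqueness is that of the Laurent
expansion.
\end{proof}

\subsection{The triple point. \normalfont ---}\label{triple}

For any $t\neq\pm1$, $b$ and $d\neq0$, set
$$
L=tX-b,\qquad Q=L^2-D,\qquad F=P+yR=(X+y)^r(L+y).
$$
Then $P^2-DR^2=d^{\,r}Q$, and $P,R,Q$ have degrees $r+1,r,2$. By the lemma, our
cover has the form
\begin{equation}\label{f}
f=\frac{P^2}{d^{\,r}Q}=1+\frac{DR^2}{d^{\,r}Q}=\frac{B+2+B^{-1}}4,
\qquad B=\frac{F}{\bar F}=\left(\frac{X+y}{X-y}\right)^{r}\frac{L+y}{L-y}.
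\end{equation}
We differentiate using the identity
\begin{equation}\label{dlog}
\left(\log\frac{u+v}{u-v}\right)'=\frac{2(uv'-u'v)}{u^2-v^2}.
\end{equation}
Since $y'=X/y$ and $B-B^{-1}=4yPR/(d^{\,r}Q)$, every function of the
form~(\ref{f}) satisfies
\begin{equation}\label{fprime}
\frac{B'}{B}=\frac{2N}{yQ},\qquad f'=\frac{2PRN}{d^{\,r}Q^2},
\end{equation}
where
$$
N=rQ+XL-tD=r(t^2-1)X^2-(2rt+1)\,bX+rb^2+(t+r)d .
$$

The point $\xi$ of index $3$ does not lie above $0$, $1$ or $\infty$, so it is a
double root of $N$. If $b=0$, then $\xi=0$ and $f$ is an even function, which
cannot have index $3$ at the origin. Thus $b\ne0$. A unique scaling of $X$ and $y$
makes $b=1$, and it does not change $t$. The discriminant of $N$ now vanishes if and
only if
$$
4r(t+r)(t^2-1)\,d=h,\qquad\text{where}\quad h=4r(t+r)+1 .
$$
This forces $(t+r)h\neq0$ and is equation~(\ref{d}). Hence $f=f_t$, and $t$ depends
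only on the isomorphism class of the cover.

It remains to see which $t$ occur. Put $k=2r(t^2-1)$ and $g=3rt+2r^2+1$. The double
root of $N$ satisfies
\begin{equation}\label{values}
\begin{aligned}
k\,\xi&=2rt+1, &\qquad k\,L(\xi)&=t+2r,\\
k^2D(\xi)&=\frac{(t+2r)\,g}{t+r}, & k^2Q(\xi)&=\frac{(t+2r)(t^2-1)}{t+r},
\end{aligned}
\end{equation}
where the second line follows from the first because $N=L(rL+X)-(t+r)D$. Let
$\mu(t)=P(\xi)^2/(d^{\,r}Q(\xi))$, an element of $\QQ(t)$, and define an open subset
of the affine line over $\QQ$ by
$$
U=\{\,t\ :\ (t^2-1)(t+r)(t+2r)\,h\neq0,\quad \mu(t)\neq0,1\,\}.
$$
The parameter of our cover lies in $U$, since $Q(\xi)\ne0$ and $\mu(t)=z_2$.

Conversely, let $t\in U$. At a common root of $P$ and $Q$ we would have
$F=\bar F=0$, hence $L=y=0$, hence $N=0$. This root would be $\xi$, whereas
$Q(\xi)\neq0$. So $f_t$ has degree $n$. By (\ref{f}) and~(\ref{fprime}), its fibers
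above the four distinct points $\infty,\mu(t),1,0$ contribute at least
$$
n-3,\qquad 2,\qquad r,\qquad r+1
$$
to the Riemann--Hurwitz sum $\sum(e-1)$. These numbers already add up to $2n-2$.
So there is no further ramification, and $f_t$ has type $\mathbf C$. We have proved:

\begin{fact}\label{class}
The map $t\mapsto f_t$ is a bijection from $U(\CC)$ onto the set of isomorphism
classes of normalized covers of type $\mathbf C$.
\end{fact}

The set $U$ contains every real $t>1$. Indeed $d$ and the four
numbers~(\ref{values}) are then positive, so $y=\sqrt{D(\xi)}$ satisfies $0<y<\xi$
and $y<L(\xi)$. Thus $B>1$ at $(\xi,y)$, and $\mu(t)>1$.

Let $\gamma_t$ be the homography sending $(\infty,\mu(t),1)$ to the fixed rational
points $(z_1,z_2,z_3)$. The covers $\gamma_t\circ f_t$ form an algebraic family over
$U$, defined over $\QQ$. The induced $\QQ$-morphism $U\to\HH$ is bijective on complex
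points by Fact~\ref{class}. In characteristic zero, such a morphism between smooth
curves is an isomorphism. This gives part~1 of the theorem:

\begin{fact}
The Hurwitz curve $\HH$ is $\QQ$-isomorphic to $U$.
\end{fact}

\subsection{Degree and ramification of $\varphi$. \normalfont ---}

This paragraph proves part~2; the other parts do not depend on it. By invariance of
the cross-ratio, $\varphi(t)=\gamma_t(0)$ is the image of $\mu(t)$ under the
homography sending $(\infty,1,0)$ to $(z_3,z_1,z_2)$. So it is enough to study $\mu$.

Put $x=2rt+1$, $\ell=t+2r$ and $\eta^2=\ell g/(t+r)$. By (\ref{f})
and~(\ref{values}),
$$
\mu=\frac{\beta+2+\beta^{-1}}4,\qquad
\beta=\left(\frac{x+\eta}{x-\eta}\right)^{r}\frac{\ell+\eta}{\ell-\eta},
$$
with $x^2-\eta^2=rh(t^2-1)/(t+r)$ and $\ell^2-\eta^2=\ell(t^2-1)/(t+r)$. We note the
identities
\begin{equation}\label{id}
x+h=2g,\qquad h-g=r\ell,\qquad \ell^2-h=t^2-1 .
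\end{equation}
Now differentiate with respect to $t$, and put
$\delta=2\eta'/\eta=\frac1\ell+\frac{3r}g-\frac1{t+r}$. From (\ref{dlog})
and~(\ref{id}) we get
$$
\frac{\beta'}{\beta}
=\frac{\eta\,(t+r)}{t^2-1}\left(\frac{x\delta-4r}{h}+\delta-\frac2\ell\right)
=\frac{-2\eta g}{(t^2-1)\,h}.
$$
Squaring gives
\begin{equation}\label{ode}
\frac{(\mathrm d\mu)^2}{\mu(\mu-1)}
=\frac{4\,\ell\,g^3}{(t+r)(t^2-1)^2h^2}\,(\mathrm dt)^2 .
\end{equation}

Consider a point where $\mu$ has index $e$. If it lies above $\infty$, the left side
has a double pole there, with leading coefficient $e^2$. If it lies above $0$ or $1$,
the left side has order $e-2$. Otherwise it has order $2e-2$.

On the right side, the roots of $\ell$, $h$, $t+r$, $g$, $t+1$, $t-1$ are distinct:
as $r\ge2$, they increase in this order. At $t=\pm1$ we have $h=\ell^2$ and
$g=(r\pm1)\ell$, so the double pole has coefficient $(r\pm1)^2$. At the root of $h$
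we have $t+r=-1/(4r)$, $g=-r\ell$ and $t^2-1=\ell^2$, so the coefficient is $r^2$.
Thus the poles of $\mu$ have orders $r+1$, $r$, $r-1$, and $\deg\mu=3r$.

The only other zeros and poles of~(\ref{ode}) are the root of $g$ and the points
$-2r$, $\infty$, $-r$, with orders $3,1,-1,-1$. These orders are odd, so the four
points lie above $\{0,1\}$, with indices $5,3,1,1$. Every other point above $\{0,1\}$
has index $2$, and there is no further ramification. At the four points,
$(\eta/x,\eta/\ell)$ tends to $(0,0)$, $(0,\infty)$, $(0,0)$, $(\infty,\infty)$, so
$\beta$ tends to $1$, $-1$, $1$, $(-1)^{r+1}$. Since $\beta=1$ means $\mu=1$ and
$\beta=-1$ means $\mu=0$, we obtain:

\begin{fact}
The map $\varphi$ has degree $3r$ and the ramification shown in Table~\ref{tab}.
\end{fact}

\begin{table}[ht]
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}
\hline
 & \mu=\infty & \mu=1 & \mu=0\\
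\hline
4\mid n & r+1,\ r,\ r-1 & 5,\ 1,\ 1,\ 2^{(3r-7)/2} & 3,\ 2^{(3r-3)/2}\\
\hline
4\nmid n & r+1,\ r,\ r-1 & 5,\ 1,\ 2^{(3r-6)/2} & 3,\ 1,\ 2^{(3r-4)/2}\\
\hline
\end{array}
$$
\caption{\label{tab}Ramification of $\varphi$. This agrees with Table~2 of~\cite{HR},
up to the labels of the three branch points.}
\end{table}

\section{Construction of totally real $\Sn$ and $\An$-extensions}

\subsection{Real fibers. \normalfont ---}

Let $t>1$. By~(\ref{d}) we have $d>1/(t^2-1)$, so $\rho=\sqrt d$ satisfies $t\rho>1$.
For $0\le\theta\le\pi$, put $X=\rho\cos\theta$ and $y=i\rho\sin\theta$. Then
$$
F=\rho^{r}e^{ir\theta}\,\bigl(t\rho\cos\theta-1+i\rho\sin\theta\bigr),
$$
and $\bar F$ is the complex conjugate of $F$. The last factor travels from the
positive real axis to the negative real axis through the upper half-plane. So a
continuous argument $\psi$ of $F$ goes from $0$ to $(r+1)\pi$, and
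$$
f_t(X)=\frac{(\operatorname{Re}F)^2}{|F|^2}=\cos^2\psi
$$
takes each value in $]0,1[$ at least $2(r+1)=n$ times on $[-\rho,\rho]$. As $f_t$ has
degree $n$, this proves part~3:

\begin{fact}\label{real}
For $t>1$, all the fibers of $f_t$ above $]0,1[$ are totally real.
\end{fact}

\begin{rk}
The converse also holds. Suppose that $t\in U(\RR)$ and that some fiber above $]0,1[$
is totally real. By~(\ref{f}), $D<0$ on this fiber, so $d>0$ and the fiber lies in
$]-\rho,\rho[$. By~(\ref{fprime}), $\mathrm d\psi/\mathrm d\theta=N/Q$, which does not
change sign. To produce $n$ points, $\psi$ must therefore vary by $(r+1)\pi$. This
requires $t\rho>1$, and $t>0$, $d>0$ give $t>1$. Moreover $\mu$ is monotone on
$]1,\infty[$ by~(\ref{ode}), with limits $\infty$ and $1$. So for each real $z_2>1$
exactly one normalized cover has totally real fibers above $]0,1[$, as was observed
in~\cite[\S3]{HR}.
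\end{rk}

\subsection{The symmetric group. \normalfont ---}

Fix a rational $t>1$. Let $G(T,X)=P^2-T\,d^{\,r}Q\in\QQ[T,X]$, and let $E$ be its
splitting field over $\QQ(T)$. By Lemma~\ref{monodromy}, the Galois group of $G$ is
already $\Sn$ over $\CC(T)$. Hence $E/\QQ(T)$ is regular with group $\Sn$. Its branch
points are $\infty,\mu(t),1,0$. By Hilbert's irreducibility theorem, the rational
specializations that preserve the Galois group are dense in $\RR$
(see~\cite[Ch.~3]{Se}). With Fact~\ref{real}, this gives:

\begin{prop}
The extension $E/\QQ(T)$ is regular with group $\Sn$, and its fibers above $]0,1[$ are
totally real. For a dense set of rational $T_0\in\left]0,1\right[$, the polynomial
$G(T_0,X)$ defines a totally real field of degree $n$ with group $\Sn$.
\end{prop}

\subsection{The alternating group. \normalfont ---}

As in~\cite{HR}, we pass to the quadratic subfield of $E$; this is the double group
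trick of~\cite{Se}. Let $\Delta=\prod_{i<j}(X_i-X_j)^2$, where the $X_i$ are the roots
of $G$. It lies in $\QQ[T]$, since the leading coefficient of $G$ in $X$ is constant.
A point of index $e$ contributes a zero of order $e-1$ to $\Delta$, so
$$
\Delta=c_0\,T^{r+1}(T-1)^r\,(T-\mu(t))^2,\qquad c_0\in\QQ^*.
$$
Let $\varepsilon=0$ if $r$ is even and $\varepsilon=1$ if $r$ is odd, and choose any
$c\in c_0\,\QQ^{*2}$. Then $\Delta$ is $(T-\varepsilon)/c$ times a square. The fixed
field of $\An$ is therefore
$$
\QQ(T,\sqrt\Delta)=\QQ(S),\qquad\text{where}\quad T=\varepsilon+cS^2 .
$$
For $0<T<1$ the roots of $G$ are real and distinct, so $\Delta>0$ and $S$ is real.
These values of $T$ thus correspond to the real $S$ with $0<|c|S^2<1$. A second use of
Hilbert's theorem gives the next statement, which ends the proof of
Theorem~\ref{main}.

\begin{prop}
The extension $E/\QQ(S)$ is regular with group $\An$, and its fibers above
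$]0,|c|^{-1/2}[$ are totally real. For a dense set of rational $S_0$ in this interval,
$G(\varepsilon+cS_0^2,X)$ defines a totally real field of degree $n$ with group $\An$.
\end{prop}

\section{Explicit equations}

\subsection{The $\Sn$-polynomial. \normalfont ---}

The rescaled Chebyshev polynomials $V_j=w^j+\bar w^j$ satisfy $V_0=2$, $V_1=2X$ and
$V_{j+1}=2XV_j-dV_{j-1}$. Since $2F=(t+1)w^{r+1}-2w^r+(t-1)d\,w^{r-1}$, the polynomial
$G=P^2-T\,d^{\,r}Q$ is given by
$$
P=\frac{(t+1)V_{r+1}-2V_r+(t-1)\,d\,V_{r-1}}{4},\qquad
Q=(t^2-1)X^2-2tX+1+d .
$$

\subsection{The $\An$-polynomial. \normalfont ---}

To find $c$, let $T\to\infty$. Two roots of $G$ tend to the roots $q_1,q_2$ of $Q$. The
others are asymptotic to the roots of $X^{2r}-KT$, where $K=d^{\,r}(t^2-1)/p^2$ and $p$
is the leading coefficient of $P$. Hence
$$
\Delta\sim(q_1-q_2)^2\cdot(KT)^4\cdot(-1)^{r+1}(2r)^{2r}(KT)^{2r-1}.
$$
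The discriminant of $Q$ is $4-4(t^2-1)d=-1/(r(t+r))$. So $c_0$ equals
$(-d)^r\,r(t+r)(t^2-1)$ up to a square, and we may use the substitution
$$
T=\begin{cases}
r(t+r)(t^2-1)\,S^2 & \text{if } 4\nmid n,\\
1-\bigl(4r(t+r)+1\bigr)S^2 & \text{if } 4\mid n.
\end{cases}
$$

\section{Numerical example}

For $n=6$ we have $P=2(t+1)X^3-2X^2-(t+2)dX+d$, and
$$
\mu(t)=\frac{(t+4)^3(t+2)(8t+7)^2}{(t-1)^3(t+1)(8t+17)^2}
      =1+\frac{27\,(2t+3)^5}{(t-1)^3(t+1)(8t+17)^2}.
$$
This matches the function $H_6$ computed in~\cite[\S5]{HR}, where the normalization is
$(z_1,z_2,z_4)=(\infty,1,0)$:
$$
H_6\!\left(-\frac{16t+8}{8t+7}\right)=\frac1{\mu(t)} .
$$
For $t=2$ and $Y=4X$, the polynomial $G$ is a constant multiple of
$$
32\,(3Y^3-4Y^2-11Y+11)^2-121\,T\,(6Y^2-32Y+43).
$$
It has group $\mathcal S_6$ over $\QQ(T)$, and six real roots for $0<T<1$. After the
substitution $T=24S^2$, it has group $\mathcal A_6$ over $\QQ(S)$.

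\end{document}
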